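\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,float}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bec}{\mathsf{BEC}}
\newcommand{\bsc}{\mathsf{BSC}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\ent}{\mathsf{ent}}

\floatstyle{boxed}
\newfloat{constr}{htb!}{lop}
\floatname{constr}{Construction}

\title{Capacity Achieving Codes From a Vandermonde~Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Cheraghchi's theorem that there
are explicit ensembles of linear codes, of size polynomial in the block
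length, that achieve capacity on erasure channels and on additive noise
channels with or without memory, in every basis. The parity check
matrices are given by a one-line formula. Their analysis consists of
counting the roots of one determinant, and replaces the interpolation
argument of Guruswami, Umans, and Vadhan with no loss in the parameters.
An integral over level sets then bounds the decoding error for every
noise distribution at once. Concatenation with Reed--Solomon codes gives
explicit capacity achieving codes of every large length for BEC and BSC,
with exponentially small error and almost linear time encoding and
decoding.
\end{abstract}

\section{Introduction}

Shannon~\cite{Sha} showed that a randomly chosen code communicates
reliably at any rate below capacity, and much of coding theory since has
been an effort to do without the random choice. For memoryless channels,
Forney~\cite{For} confined it to a short inner code that can be found by
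search. Justesen~\cite{Jus} removed the search by using all the codes of
an ensemble in turn. Ar{\i}kan's polar codes~\cite{Ari} reach capacity
by a different, recursive route.

A random linear code has a further virtue: it is drawn without any
knowledge of the noise except its entropy. No single code shares this
universality, but a small ensemble can. Cheraghchi~\cite{Che} proved
that linear lossless condensers give such ensembles, and that polynomial
size can be reached explicitly. We prove his result in the following
form, in which averages are over the codes of the ensemble.

\begin{thm}\label{thm:main}
Fix $\rho,\delta\in(0,1)$ and $c>0$. For every large $n$ there is an
explicit ensemble of $O(n^{3(c+2)/\delta})$ binary linear codes of
length $n$ and rate at least $1-\rho-\delta$ such that, with
$\eps=n^{-c}$:
\begin{enumerate}
\item For every random set $W$ of erased positions, the average error
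probability is at most $2\eps+\Pr[|W|>\rho n]$.
\item For every random additive noise $Z\in\F_2^n$ and every set $L$ of
at most $2^{\rho n}$ vectors, the average error probability is at most
$\eps+\Pr[Z\notin L]$.
\end{enumerate}
Both bounds survive any change of basis of $\F_2^n$. The same holds with
$\eps=2^{-\delta^2n/7}$ for an explicit ensemble of at most
$2^{\delta n/2}$ codes.
\end{thm}

We also recover the explicit codes of~\cite{Che} for the binary erasure
and symmetric channels (Theorem~\ref{thm:explicit}).

The proof in~\cite{Che} has two parts. The first is a linear version of
the condenser of Guruswami, Umans, and Vadhan~\cite{GUV}, which is built
from Parvaresh--Vardy codes~\cite{PV}. Its analysis recasts expansion as
a bound on list size, interpolates a multivariate polynomial through a
set of outputs, makes it nonzero modulo an irreducible polynomial, and
counts roots in two different fields. The alternative condenser of Kalev
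and Ta-Shma~\cite{KT} also uses interpolation, followed by the solution
of a differential equation. The second part passes from condensers to
codes. It treats flat noise first, and then reaches the binary symmetric
channel by splitting the noise into flat layers, condensing the union of
every pair of layers, and taking a union bound over the pairs.

We replace each part by a single computation. For the first
(Lemma~\ref{lem:det}), we attach to a set of noise vectors a square
matrix of polynomials in the seed. It is a Vandermonde matrix at one
point, so its determinant is nonzero, and every collision of syndromes
contributes a root. There is no interpolation and no list decoding. For
the second (Lemma~\ref{lem:noise}), we bound the success probability of
the decoder by an integral of the very quantity that the determinant
controls. There are no pairs of layers and no union bound, and the error
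no longer grows with the number of layers.

Several ingredients are borrowed. Our matrices are a variant of the
condenser of~\cite{GUV}, made linear as in~\cite{Che}. We choose the
modulus so that they have a closed form. The use of base-$h$ digits to
turn monomials into consecutive powers is from~\cite{PV,GUV}. Bounding a
loss of rank by the multiplicity of a root of a determinant is the
method of Guruswami and Kopparty~\cite{GK} for subspace designs. Closest
to our argument is the work of Cohen, Doron, and
Goldgraber~\cite[Section~1.1]{CDG}, who apply that method to the
condenser of~\cite{GUV} by means of a Moore determinant. Their matrix is
indexed by a basis of a subspace, and their analysis is for affine
sources. Such sources model erasures but not bit flips. We index the
matrix by the points of an arbitrary set and by monomials, a step that
we have not seen elsewhere. Decomposition into level sets is a standard
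device, and the related use of condensers for universal compression is
developed in~\cite{BZ}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:cond}
constructs the condenser. Sections~\ref{sec:bec} and~\ref{sec:bsc}
deduce the two parts of Theorem~\ref{thm:main}.
Section~\ref{sec:explicit} treats concatenation. For completeness,
Section~\ref{sec:dual} derives the duality theorem that~\cite{Che}
obtains as a byproduct.

\section{Preliminaries}\label{sec:prelim}

\subsection{Discrete Communication Channels}

Logarithms are binary. A binary $r\times n$ matrix $H$ defines the code
$\ker H$, of rate at least $1-r/n$. An \emph{ensemble} is an indexed
family $(H_y)$ of such matrices. It is \emph{explicit} if $H_y$ can be
computed from $y$ in time $\poly(n)$. We write $\E_y$ for the average
over a uniform index and $HS$ for $\{Hz\colon z\in S\}$.

An \emph{erasure channel} hides a random set $W$ of positions, chosen
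independently of the input. A code \emph{tolerates} $W$ if no nonzero
codeword is supported in $W$. In that case the remaining positions
determine the codeword, and otherwise we count an error.

An \emph{additive noise channel} maps $x$ to $x+Z$, where $Z\in\F_2^n$
is independent of $x$ and has an arbitrary distribution $\pi$. If
$x\in\ker H$, the receiver can compute the syndrome $H(x+Z)=HZ$. The
best syndrome decoder guesses a most likely noise vector with this
syndrome. Its error probability $\cE(H)$ does not depend on $x$, and
\begin{equation}\label{eq:ml}
1-\cE(H)=\sum_{\sigma\in H\F_2^n}\ \max_{z\colon Hz=\sigma}\pi(z).
\end{equation}

In $\bec(p)$, where $0<p<1$, each bit is erased independently with
probability $p$, and the capacity is $1-p$. In $\bsc(p)$, where
$0<p<1/2$, each bit is flipped independently with probability $p$, and
the capacity is $1-\ent(p)$, where $\ent$ is the binary entropy function.

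\subsection{Lossless Condensers}

\begin{defn}\label{def:cond}
An ensemble $(H_y)$ is an \emph{$(m,\eps)$-lossless condenser} if every
$S\subseteq\F_2^n$ with $|S|\le2^m$ satisfies
\begin{equation}\label{eq:cond}
\E_y|H_yS|\ge(1-\eps)|S|.
\end{equation}
\end{defn}

This is the expansion form of the usual definition~\cite{TUZ}. For an
ensemble of size $D$ and for $X$ uniform on $S$, the usual definition
asks that $(y,H_yX)$ be $\eps$-close to a distribution with no atom
above $1/(D|S|)$. That distribution puts mass at least $1-\eps$ on the
$\sum_y|H_yS|$ values taken by $(y,H_yX)$, which forces~\eqref{eq:cond}.
Hence Lemmas~\ref{lem:erasure} and~\ref{lem:noise} below apply to every
linear lossless condenser in the sense of~\cite{Che}.

If $T$ is invertible, then $|TS|=|S|$, so $(H_yT)$ is a condenser
whenever $(H_y)$ is. This accounts for changes of basis.

\subsection{Finite Fields}

We need two standard facts. First, if $M\ge3$ is a power of $3$, then
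$Y^{2M/3}+Y^{M/3}+1$ is irreducible over
$\F_2$~\cite[Theorem~1.1.28]{vL}. It divides $Y^M-1$. So a root $\zeta$
satisfies $\zeta^M=1$, and the powers $\zeta^j$ with $0\le j<2M/3$ are
linearly independent over $\F_2$. Second, an irreducible binary
polynomial of degree $d$, and hence the field $\F_{2^d}$, can be
constructed deterministically in time $\poly(d)$~\cite{Sho}.

\section{A Lossless Condenser in Closed Form}\label{sec:cond}

Our ensemble is given in Construction~\ref{con:H}. Over $\F_{2^d}$, the
$(i,j)$ entry of the parity check matrix $H_y$ is simply
$y^{(jh^i\bmod M)}$.

\begin{constr}
\begin{itemize}
\item \emph{Given:} Positive integers $n,a,d,s$. Let $h:=2^a$, and let
$M$ be the least power of $3$ with $2M/3\ge n$. Note that $M<9n/2$.
\item \emph{Polynomials:} For $x=(x_0,\dots,x_{n-1})\in\F_2^n$ and
$0\le i<s$, let
\[
P_{x,i}(Y):=\sum_{j=0}^{n-1}x_j\,Y^{(jh^i\bmod M)}.
\]
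\item \emph{Output:} For each seed $y\in\F_{2^d}$, the $\F_2$-linear map
\[
H_yx:=\bigl(P_{x,0}(y),\dots,P_{x,s-1}(y)\bigr),
\]
written as a binary matrix with $r=sd$ rows.
\end{itemize}
\caption{The ensemble $(H_y)$.}\label{con:H}
\end{constr}

\begin{lem}\label{lem:det}
If $S\subseteq\F_2^n$ has $K\le h^s$ elements, then
\[
\sum_{y\in\F_{2^d}}\bigl(K-|H_yS|\bigr)\le KshM.
\]
\end{lem}

\begin{proof}
Write each integer $0\le k<K$ in base $h$ as $k=\sum_{i<s}k_ih^i$. Let
$A(Y)$ be the $K\times K$ matrix with entries
\[
A_{x,k}(Y):=\prod_{i<s}P_{x,i}(Y)^{k_i}\qquad(x\in S,\ 0\le k<K).
\]
Each entry has degree below $shM$, so $\Delta:=\det A\in\F_2[Y]$ has
degree at most $KshM$.

\emph{The determinant is nonzero.} Take $\zeta$ as in
Section~\ref{sec:prelim}. The elements $\xi_x:=\sum_jx_j\zeta^j$ are
distinct, because $n\le2M/3$. Since $\zeta^M=1$ and $h$ is a power of
$2$, we have
\[
P_{x,i}(\zeta)=\sum_jx_j\zeta^{jh^i}=\xi_x^{h^i}.
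\]
Thus $A_{x,k}(\zeta)=\xi_x^k$. This is a Vandermonde matrix with
distinct nodes, so $\Delta(\zeta)\ne0$.

\emph{Collisions are roots.} Fix $y\in\F_{2^d}$. Row $x$ of $A(y)$
depends only on $H_yx$. Group the rows of $A(Y)$ by the value of $H_yx$,
and in each group subtract one row from all the others. This preserves
$\Delta$ and leaves $K-|H_yS|$ rows that vanish at $y$, each of which is
divisible by $Y-y$. So $y$ is a root of $\Delta$ of multiplicity at
least $K-|H_yS|$. These multiplicities sum to at most $\deg\Delta$.
\end{proof}

A choice of parameters now gives the condenser that is quoted
as Theorem~9 in~\cite{Che}.

\begin{thm}\label{thm:cond}
For all integers $1\le m\le n$ and all $\alpha>0$ and $\eps\in(0,1)$,
there is an $(m,\eps)$-lossless condenser consisting of $2^d$ binary
$r\times n$ matrices, each computable in time $\poly(n,d)$, with
\begin{align*}
d&\le(1+1/\alpha)\bigl(\log(nm/\eps)+5\bigr),\\
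r&\le(1+\alpha)m+d.
\end{align*}
\end{thm}

\begin{proof}
Let $b:=\lceil\log(mM/\eps)\rceil$, and use Construction~\ref{con:H}
with
\[
a:=\lceil b/\alpha\rceil,\qquad d:=a+b,\qquad s:=\lceil m/a\rceil.
\]
Then $h^s\ge2^m$ and $shM/2^d\le mM/2^b\le\eps$, so Lemma~\ref{lem:det}
gives~\eqref{eq:cond}. Moreover, $r=sd\le(m/a+1)d\le(1+\alpha)m+d$.
Finally, $d\le(1+1/\alpha)(b+1)$, and $M<9n/2$ gives
$b+1\le\log(nm/\eps)+5$.
\end{proof}

The ensembles of Theorem~\ref{thm:main} are obtained by taking
$m=\lceil\rho n\rceil$ and $\alpha=\delta/2$. Then
\[
d\le\frac3\delta\bigl(\log(1/\eps)+2\log n+5\bigr).
\]
For $\eps=n^{-c}$ this gives $2^d=O(n^{3(c+2)/\delta})$. For both
$\eps=n^{-c}$ and $\eps=2^{-\delta^2n/7}$, it gives $d\le\delta n/2-1$
when $n$ is large. Hence $r\le\rho n+1+\alpha n+d\le(\rho+\delta)n$. The
sizes and rates are therefore as claimed, and it remains to bound the
error probabilities.

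The argument works over any fixed field $\F_q$. Take $h=q^a$ and seeds
in $\F_{q^d}$. Fix an odd prime not dividing $q$, and let $M=O(n)$ be
its least power modulo which $q$ has order at least $n$. A primitive
$M$th root of unity then has degree at least $n$ over $\F_q$, and the
proof of Lemma~\ref{lem:det} is unchanged.

\section{Codes for the Binary Erasure Channel}\label{sec:bec}

\begin{lem}\label{lem:erasure}
In an $(m,\eps)$-lossless condenser, any given set $W$ of at most $m$
positions is tolerated by all but a $2\eps$ fraction of the codes.
\end{lem}

\begin{proof}
Let $S$ be the space of vectors supported in $W$. If $\ker H_y$ does not
tolerate $W$, then the linear map $H_y$ is not injective on $S$, so
$|H_yS|\le|S|/2$. By~\eqref{eq:cond}, at most a $2\eps$ fraction of the
seeds can do this.
\end{proof}

Averaging over $W$ proves the first part of Theorem~\ref{thm:main}.

The second ensemble of~\cite{Che} is handled in the same way. Its
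generator matrices $G_y$ form a linear extractor: for every $X$ of
min-entropy at least $n-m$, the distance of $G_yX$ from uniform is at
most $\eps$ on average over $y$. Let $|W|\le m$, and take $X$ uniform on
the vectors that vanish on $W$. If the columns of $G_y$ outside $W$ do
not have full row rank, then $G_yX$ lies in a proper subspace and is at
distance at least $1/2$ from uniform. So again at most a $2\eps$
fraction of the codes fail.

\section{Codes for the Binary Symmetric Channel}\label{sec:bsc}

The next lemma is the second part of Theorem~\ref{thm:main}. It makes no
assumption on the shape of the noise distribution.

\begin{lem}\label{lem:noise}
Let $(H_y)$ be an $(m,\eps)$-lossless condenser. For every additive
noise $Z$ and every set $L\subseteq\F_2^n$ with $|L|\le2^m$,
\[
\E_y\,\cE(H_y)\le\eps+\Pr[Z\notin L].
\]
\end{lem}

\begin{proof}
Let $S_t:=\{z\in L\colon\pi(z)>t\}$. A syndrome $\sigma$ can lie in
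$H_yS_t$ only if $t<\max_{z\colon H_yz=\sigma}\pi(z)$.
Hence~\eqref{eq:ml} gives
\[
1-\cE(H_y)\ge\int_0^1|H_yS_t|\,dt.
\]
By~\eqref{eq:cond}, the average of the right side over $y$ is at least
\[
(1-\eps)\int_0^1|S_t|\,dt=(1-\eps)\Pr[Z\in L].\qedhere
\]
\end{proof}

The converse in~\cite{Che} is also immediate. If $Z$ is uniform on $S$,
then~\eqref{eq:ml} reads $\cE(H)=1-|HS|/|S|$. So~\eqref{eq:cond} says
exactly that the average error is at most $\eps$ for every flat noise of
entropy at most $m$.

\subsection*{The Cases $\bec(p)$ and $\bsc(p)$}

\begin{coro}\label{cor:cap}
Let $C$ be the capacity of $\bec(p)$ or $\bsc(p)$, and fix
$\delta\in(0,C)$ and $c>0$. For every large $n$, there are explicit
ensembles of length $n$ and rate at least $C-\delta$ with
\begin{enumerate}
\item $\poly(n)$ codes, all but an $n^{-c}$ fraction of which have error
probability at most $n^{-c}$;
\item at most $2^n$ codes, of average error probability
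$2^{-\Omega(n)}$.
\end{enumerate}
\end{coro}

\begin{proof}
Let $\rho:=p+\eta$ for the erasure channel and $\rho:=\ent(p+\eta)$ for
the symmetric channel. Choose the constant $\eta>0$ so that
$\rho\le1-C+\delta/2$ and, in the second case, $p+\eta<1/2$. In that
case the Hamming ball $L$ of radius $(p+\eta)n$ about zero has at most
$2^{\rho n}$ points. By Hoeffding's inequality, more than $(p+\eta)n$
bits are erased or flipped with probability at most $e^{-2\eta^2n}$. Now
apply Theorem~\ref{thm:main} with $\delta/2$ and $2c+1$ in place of
$\delta$ and $c$. The second ensemble is as claimed. The first has
average error at most $n^{-2c}$, and Markov's inequality finishes the
proof.
\end{proof}

Using Theorem~\ref{thm:cond} with $\alpha=\eta=1/\log n$ instead gives
the first guarantee at rate $C-o(1)$ with $2^{O(\log^2n)}$ codes. This
covers the ensemble of size $2^{O(\log^3n)}$ that~\cite{Che} builds from
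Trevisan's extractor.

\section{Explicit Capacity Achieving Codes}\label{sec:explicit}

\begin{thm}\label{thm:explicit}
Fix $\bec(p)$ or $\bsc(p)$ and a rate $R$ below its capacity. For every
large $N$, there is a binary linear code of length $N$, rate at least
$R$, and error probability $2^{-\Omega(N)}$, which can be constructed,
encoded, and decoded deterministically in time $N(\log N)^{O(1)}$.
\end{thm}

We follow~\cite{Che} in using Justesen's scheme~\cite{Jus}. Since we
allow inner codes to repeat, the size of the ensemble places no
restriction on $N$. Since the outer code is a Reed--Solomon code, the
expander codes~\cite{Spi} used in~\cite{Che} are not needed. We use the
standard fact that a Reed--Solomon code of length $B$ and dimension $B'$
can be encoded, and decoded from up to $(B-B')/2$ errors, with
$B(\log B)^{O(1)}$ field operations~\cite{Gao,vzGG}.

\subsection{The Concatenation Scheme}

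Let $C$ be the capacity, and fix $\delta\in(0,C)$ with
$(1-\delta)(C-\delta)>R$. Put
\begin{align*}
n&:=\lfloor(\log N)/4\rfloor,& k&:=\lfloor(C-\delta)n\rfloor,\\
t&:=\lceil5/(C-\delta)\rceil,& B&:=\lfloor N/(nt)\rfloor.
\end{align*}
The second part of Corollary~\ref{cor:cap} supplies $D\le2^n$ inner
codes of length $n$ and average error $\theta=2^{-\Omega(n)}$. Number
them from $0$ to $D-1$. Encode with a $k$-dimensional subcode of each,
keeping the decoder of the full code.

For large $N$ we have $D\le B\le2^{kt}$. The outer code is a
Reed--Solomon code over $\F_{2^{kt}}$ of length $B$ and dimension
$\lfloor(1-\delta)B\rfloor$. Cut its $i$th symbol into $t$ strings of
$k$ bits, and encode each string with inner code number $i\bmod D$.
Append zeros to reach length $N$. The resulting code is $\F_2$-linear,
and its rate tends to $(1-\delta)(C-\delta)$.

\subsection{The Analysis}

The receiver decodes every inner block and then decodes the outer code.
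Fix a message, and let $p_i$ be the probability that the $i$th outer
symbol is wrong after the first step. Each inner code serves at most
$2B/D$ symbols, so $\sum_ip_i\le2t\theta B$. The second step succeeds
unless at least $u:=\lceil\delta B/2\rceil$ symbols are wrong. The
channel is memoryless, so the symbols are wrong independently. A union
bound over sets of $u$ symbols bounds the error probability by
\[
\frac{(\sum_ip_i)^u}{u!}
\le\Bigl(\frac{4et\theta}{\delta}\Bigr)^{u}
=2^{-\Omega(nB)}=2^{-\Omega(N)}.
\]

For the running time, tabulate all the inner decoders. There are at most
$2^n$ codes and at most $3^n$ channel outputs for each. A table entry is
found by trying $2^n$ vectors: we look for a consistent codeword in the
case of erasures, and for the first lightest vector with the given
syndrome in the case of bit flips. The total time is
$12^n\poly(n)=o(N)$. After this, each inner block takes time $\poly(n)$
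to encode or decode. The outer code takes time $N(\log N)^{O(1)}$,
because its symbols have $O(\log N)$ bits. This proves
Theorem~\ref{thm:explicit}.

\section{Duality of Linear Affine Condensers}\label{sec:dual}

The remaining theorem of~\cite{Che} is independent of the above, and it
reduces to a familiar dimension count.

\begin{prop}
Let $G\in\F_q^{r\times n}$ and $H\in\F_q^{(n-r)\times n}$ have full row
rank, with $GH^\top=0$. For every $m$-dimensional subspace
$V\subseteq\F_q^n$,
\[
\dim HV^\perp=n-m-r+\dim GV.
\]
\end{prop}

\begin{proof}
Since $\ker H=(\ker G)^\perp$, the kernel of $H$ on $V^\perp$ is
$(V+\ker G)^\perp$. Now $\dim(V+\ker G)=n-r+\dim GV$, so this kernel has
dimension $r-\dim GV$. Subtract this from $\dim V^\perp=n-m$.
\end{proof}

Let $m'\le\min(m,r)$ be an integer, and suppose that $G$ maps the
uniform distribution on a translate of $V$ to within distance less than
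$1/2$ of min-entropy $m'\log q$. The image is uniform on a translate of
$GV$, so this distance is at least $1-q^{\dim GV-m'}$. Hence
$\dim GV\ge m'$. By the proposition, $H$ maps the uniform distribution
on any translate of $V^\perp$ to one of entropy at least
$(n-m+m'-r)\log q$. This is Theorem~19 of~\cite{Che}.

\end{document}
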